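\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumerate,hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\sB}{\mathscr{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Supercuspidality and supercuspidal supports\\ in arbitrary residual characteristic}
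\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By work of Fintzen and of Henniart and Vign\'eras, the supercuspidality of a mod-$\ell$ representation obtained from Yu's construction can be read off from a finite reductive group. We prove this criterion for every residue field, including those of characteristic two, and without Yu's second genericity condition. We then refine it to a determination of all supercuspidal supports up to unramified twist. For groups of relative rank one, wildly ramified ones included, we prove a criterion that applies to every cuspidal representation.
\end{abstract}

\section{Introduction}

Let $G$ be a reductive group over a non-archimedean local field of residual characteristic $p$. Over a coefficient field of positive characteristic $\ell\neq p$, a cuspidal representation $\pi$ of $G$ can be a subquotient of a proper parabolic induction. One wants to know when this happens, and for which inductions. The second question is delicate because $\pi$ can have several non-conjugate supercuspidal supports (\cite{Dudas,Dat}). Suppose that $\pi$ comes from Yu's construction \cite{Yu}, whose input includes a cuspidal representation $\rho$ of a finite reductive group. Then the first question is answered by \cite[Theorem~1]{Fin} and its converse in \cite{HV}: $\pi$ is supercuspidal exactly when $\rho$ is. In positive depth this requires that $p$ be odd, that $G$ be tame, and that Yu's genericity conditions (GE1) and (GE2) both hold.

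We improve this theorem in three ways. First, we remove the assumptions $p\neq2$ and (GE2), with no condition on the residue field, and we identify the parabolic subgroups from which $\pi$ can be obtained (Theorem~\ref{Thm-main}). Second, we determine all supercuspidal supports of $\pi$ up to unramified twist (Theorem~\ref{Thm-support}). Third, for groups of relative rank one we also remove tameness, and obtain a criterion that does not refer to any particular construction (Theorem~\ref{Thm-rank-one}). We do not determine the unramified twist, and we do not claim that Theorem~\ref{Thm-main} reaches all cuspidal representations when $p$ is small.

The closest earlier results are the following. Second adjointness is now known \cite{DHKM}, so the criterion of Henniart and Vign\'eras \cite[Theorem~1.3]{HV} is unconditional. That theorem covers depth zero, $\mathrm{GL}_n$, classical groups with $p$ odd, and tame groups with $p$ odd and prime to the order of the Weyl group. Fintzen and Schwein \cite{FS} construct complex supercuspidal representations without (GE2) and for all $p$, provided the residue field has more than two elements. In that setting the construction in Theorem~\ref{Thm-main}(a) is essentially theirs. Takaya \cite{Tak} gives a canonical construction for $p=2$ under (GE2). Cotner and Feng \cite{CF} realize mod-$\ell$ representations from Yu's construction as subquotients of inductions of such representations of Levi subgroups. This corresponds, in Yu's setting, to the existence statement in Theorem~\ref{Thm-support}(b). Dat and Fintzen \cite{DF} construct equivalences with depth-zero categories when $p$ is odd and not a torsion prime for $G$ or its dual. They leave the compatibility of these equivalences with parabolic induction to future work.

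As in \cite{Fin}, we realize a compact induction inside a parabolic induction. We do so without Weil representations, and this is why small residue fields cause no trouble. Theorems~\ref{Thm-main} and~\ref{Thm-rank-one} are independent of second adjointness, while Theorem~\ref{Thm-support} uses \cite{DHKM}.

\section{The main theorems and corollaries}

Let $F$ be a non-archimedean local field with valuation $\val$, maximal ideal $\fp$ and residue field $\mathbb F_q$ of characteristic $p$. Let $G$ be a connected reductive $F$-group. We often use the same letter for an $F$-group and its group of $F$-points. Representations are smooth, with coefficients in an algebraically closed field $R$ of characteristic $\ell\neq p$. We fix a character $\psi:F\to R^\times$ that is trivial on $\fp$ but not on the ring of integers.

An irreducible representation \emph{occurs} in $V$ if it is a subquotient of $V$, and is \emph{contained} in $V$ if it is a subrepresentation. It is \emph{cuspidal} if its proper Jacquet modules vanish, and \emph{supercuspidal} if it occurs in no proper parabolic induction. A \emph{supercuspidal support} of $\pi$ is a pair $(M,\sigma)$, with $\sigma$ irreducible and supercuspidal, such that $\pi$ occurs in $\Ind_P^G\sigma$ for some parabolic subgroup $P$ with Levi factor $M$. Induction is unnormalized, but normalizing it would change none of our theorems. We use the same terms for finite reductive groups.

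For $x$ in the enlarged building $\sB(G,F)$, let $G_x$ be the stabilizer of $x$ and $G_{[x]}$ that of its image in the reduced building. We use the Moy--Prasad filtrations $G_{x,r}$, $\fg_{x,r}$ and $\fg^*_{x,r}=\{Z\in\fg^* \mid Z(\fg_{x,(-r)+})\subset\fp\}$. A \emph{datum} $\Sigma$ consists of
\begin{itemize}
\item twisted Levi subgroups $G=G_1\supseteq\dots\supseteq G_{n+1}=:H$, which split over a tamely ramified extension if $n>0$;
\item a point $x\in\sB(H,F)\subset\sB(G,F)$ and real numbers $r_1>\dots>r_n>0$;
\item characters $\phi_i$ of $G_{i+1}(F)$ that are trivial on $(G_{i+1})_{x,r_i+}$, for $1\leq i\leq n$.
\end{itemize}
The only further requirement is the following, for those $i$ with $G_i\neq G_{i+1}$.
\begin{quote}
(GE1) On $(G_{i+1})_{x,r_i}/(G_{i+1})_{x,r_i+}$ the character $\phi_i$ is $\psi\circ X_i$ for some $G_{i+1}$-invariant $X_i\in(\fg_{i+1}^*)_{x,-r_i}$ such that $\val X_i(H_\alpha)=-r_i$ for all absolute roots $\alpha$ of $G_i$ outside $G_{i+1}$. Here $H_\alpha=d\alpha^\vee(1)$.
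\end{quote}
We call $\Sigma$ \emph{elliptic} if the center of $H$ is anisotropic modulo that of $G$ and $x$ maps to a vertex of the reduced building of $H$. With $s_i=r_i/2$, put
\begin{align*}
K_+&=(G_1)_{x,s_1+}\cdots(G_n)_{x,s_n+}H_{x,0+},\\
K_{0+}&=(G_1)_{x,s_1}\cdots(G_n)_{x,s_n}H_{x,0+},\qquad K_0=K_{0+}H_{x,0}.
\end{align*}
Then $\bH:=K_0/K_{0+}=H_{x,0}/H_{x,0+}$ is a finite reductive group.

As in \cite[\S4]{Yu}, let $\hat\phi_i$ be the character of $(G_{i+1})_{x,0}G_{x,s_i+}$ that equals $\phi_i$ on the first factor and is obtained on $G_{x,s_i+}/G_{x,r_i+}\simeq\fg_{x,s_i+}/\fg_{x,r_i+}$ by projecting to $\fg_{i+1}$ along the other root spaces and applying $\phi_i$. Put $\theta=\prod_i\hat\phi_i|_{K_+}$. Let $\wt K$ be the stabilizer of $(K_+,\theta)$ in $G_{[x]}$, and let $K=\wt K\cap G_x$. There is a unique irreducible representation $\eta$ of $K_{0+}$ that contains $\theta$.

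An \emph{adapted cocharacter} is an element $\mu\in X_*(S)\otimes\mathbb R$, where $S$ is a maximal split torus of $H$ whose apartment contains $x$. It defines a parabolic subgroup $P(\mu)=M(\mu)U(\mu)$ of $G$, the roots in $U(\mu)$ being those positive on $\mu$. It also defines a parabolic subgroup $\bP_\mu=\bM_\mu\bU_\mu$ of $\bH$. We call an extension $\kappa$ of $\eta$ to $K_0$ \emph{good} if
$$\kappa_\mu:=\kappa^{K_0\cap U(\mu)}\neq0\qquad\text{for all adapted }\mu .$$
We view $\kappa_\mu$ as a representation of $K_0\cap M(\mu)$. Good extensions always exist (Lemma~\ref{Lemma-good}), and we fix one.

\begin{Thm}\label{Thm-main}
Let $\Sigma$ be an elliptic datum and $\rho$ an irreducible cuspidal representation of $\bH$. Let $\wt\rho$ be an irreducible representation of $\wt K$ that contains $\rho\otimes\kappa$, and put $\pi=\cind_{\wt K}^G\wt\rho$.
\begin{enumerate}[(a)]
\item The representation $\pi$ is irreducible and cuspidal. Every irreducible cuspidal representation of $G$ that contains $\theta$ is of this form.
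\item Let $P$ be a parabolic subgroup of $G$. Then $\pi$ occurs in a parabolic induction from $P$ if and only if $P$ is conjugate to $P(\mu)$ for an adapted $\mu$ such that $\rho$ occurs in a parabolic induction from $\bP_\mu$.
\item The representation $\pi$ is supercuspidal if and only if $\rho$ is supercuspidal.
\end{enumerate}
\end{Thm}

If $p\neq2$ and (GE2) holds, then $\wt K$ is Yu's group, and the restriction to $K_0$ of Yu's representation $\kappa$ is good by \cite[Lemma~4(a)]{Fin}. So (c) contains Theorem~1 and Corollary~2 of \cite{Fin}.

For an example outside that range, take $G=\mathrm{Sp}_4$ over $\mathbb Q_2$, $n=1$ and $H=E^1\times\mathrm{SL}_2$, where $E^1$ is the unramified norm-one torus. Every character of $E^1$ of positive depth satisfies (GE1), and none satisfies (GE2). At a vertex we have $\bH=\mathbb Z/3\times S_3$. If $\rho$ is the sign character of $S_3$, then $\pi$ is cuspidal, and it is supercuspidal exactly when $\ell\neq3$.

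Let $(M,\sigma)$ and $(\bM,\tau)$ each consist of a Levi subgroup, of $G$ and $\bH$ respectively, and an irreducible representation of it. We say that $(M,\sigma)$ \emph{lies over} $(\bM,\tau)$ if, after conjugating $(M,\sigma)$ in $G$, there is an adapted $\mu$ such that $M=M(\mu)$, $\bM=\bM_\mu$, and $\sigma$ contains $\tau\otimes\kappa_\mu$.

\begin{Thm}\label{Thm-support}
Let $\ell>0$, and let $\pi$ be as in Theorem~\ref{Thm-main}.
\begin{enumerate}[(a)]
\item Let $P=MU$ be a parabolic subgroup of $G$ and $\sigma$ an irreducible cuspidal representation of $M$. Then $\pi$ occurs in $\Ind_P^G(\sigma\otimes\chi)$ for some unramified character $\chi$ of $M$ if and only if some irreducible constituent of $\wt\rho|_K$ occurs in $(\Ind_P^G\sigma)|_K$.
\item Every supercuspidal support of $\pi$ lies over a supercuspidal support of $\rho$. Over every supercuspidal support of $\rho$ there lies a supercuspidal support of $\pi$.
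\end{enumerate}
\end{Thm}

The condition in (a) involves only the $\theta$-isotypic part of $\Ind_P^G\sigma$, which is a finite-dimensional representation of the finite group $K/\ker\theta$.

The last theorem involves no datum, and no assumption on $p$ or on the splitting field of $G$. Recall that every compact-mod-center subgroup lies in some $G_{[x]}$.

\begin{Thm}\label{Thm-rank-one}
Suppose that every $F$-simple factor of the adjoint group of $G$ has $F$-rank at most one. Let $\pi=\cind_{G_{[x]}}^G\Lambda$ be irreducible and cuspidal, and let $\lambda$ be an irreducible subrepresentation of $\Lambda|_{G_x}$. Then $\pi$ is supercuspidal if and only if
\begin{equation}\label{eq-sc}
\lambda\text{ does not occur in }\Ind_{G_x\cap U}^{G_x}1\text{ for any proper parabolic subgroup }MU\text{ of }G.
\end{equation}
\end{Thm}

\begin{Cor}
If $G$ is tame and $p$ is prime to the order of its absolute Weyl group, then Theorem~\ref{Thm-support} gives the supercuspidal supports of every irreducible cuspidal representation of $G$, up to unramified twist.
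\end{Cor}
\begin{proof}
By \cite[Theorem~4.1]{Fin-mod}, all these representations are of the form in Theorem~\ref{Thm-main}.
\end{proof}

\begin{Cor}
If $G$ has semisimple $F$-rank one, then its irreducible supercuspidal representations are exactly the irreducible representations $\cind_{G_{[x]}}^G\Lambda$ that satisfy \eqref{eq-sc}.
\end{Cor}
\begin{proof}
For such $G$, an irreducible representation is cuspidal if and only if it is compactly induced from an open compact-mod-center subgroup; see \cite[\S1, Theorem~1.2]{HV}, which builds on \cite{Wei}. Now apply Theorem~\ref{Thm-rank-one}.
\end{proof}

\section{Proof of Theorem \ref{Thm-main}}

Until the final proof of this section, $\Sigma$ is any datum, elliptic or not. For a pro-$p$ group $A$ we write $e_A$ for the projection onto the $A$-fixed vectors. We write $e_\theta$ for the projection of a representation $V$ onto its $\theta$-isotypic part $V^\theta$.

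We begin with some standard facts, which follow from the commutator relations and tame descent and involve neither (GE2) nor the parity of $p$ (see \cite[\S\S2, 4, 9, 11]{Yu}, \cite[\S4]{KY}, \cite{FS}). Write $\fg_i=\fg_{i+1}\oplus\fn_i$, where $\fn_i$ is the sum of the remaining root spaces, and extend $X_i$ by zero on $\fn_i$. By (GE1),
\begin{equation}\label{eq-ad}
Y\mapsto\ad^*(Y)X_i\quad\text{is a bijection }(\fn_i)_{x,t}\to(\fn_i^*)_{x,t-r_i}\text{ for all }t .
\end{equation}
The restriction of $\hat\phi_i$ to $(G_{i+1})_{x,0+}G_{x,s_i+}$ is normalized by $G_{x,s_i}$. Hence $K_0$ normalizes $(K_+,\theta)$, and the pairing $\theta([\cdot,\cdot])$ on
$$K_{0+}/K_+\simeq\bigoplus_i(\fn_i)_{x,s_i}/(\fn_i)_{x,s_i+}$$
is the orthogonal sum of the pairings $\psi(X_i([\cdot,\cdot]))$. It is non-degenerate by \eqref{eq-ad}. So $\eta$ is indeed unique, its dimension is a power of $p$, and its character vanishes outside $K_+$.

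When an adapted $\mu$ is given, we write $P=MU$ for $P(\mu)=M(\mu)U(\mu)$, and put $\bar U=U(-\mu)$ and $U_0=K_0\cap U$. Intersecting the $G_i$ with $M$ and restricting the $\phi_i$ gives a datum $\Sigma_M$ for $M$. We denote its objects by $K^M_+$, $\theta_M$, $\eta_M$ and so on. Then $K^M_*=K_*\cap M$ for $*\in\{+,0+,0\}$, and
\begin{equation}\label{eq-Iwahori}
K_*=(K_*\cap\bar U)\,K_*^M\,(K_*\cap U)\ \text{ for }*\in\{+,0+\},\qquad K_0\cap P=K_0^MU_0 .
\end{equation}
The images of $K_0^M$ and $U_0$ in $\bH$ are $\bM_\mu$ and $\bU_\mu$. Smooth characters of reductive groups are trivial on unipotent radicals of parabolic subgroups, so
\begin{equation}\label{eq-theta}
\theta\text{ is trivial on }K_+\cap U\text{ and }K_+\cap\bar U,\qquad\theta|_{K_+^M}=\theta_M .
\end{equation}
For the same reason, replacing $x$ by $x+t\mu$ with $t\in\mathbb R$ gives again a datum, with the same pair $(K_+^M,\theta_M)$. We denote its groups by $K_*(t)$. They are locally constant in $t$ outside a discrete set, and
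\begin{equation}\label{eq-move}
U_0\subset K_+(t)\ \text{ for all }t>0,\qquad K_+(t)=K_+U_0\ \text{ for small }t>0 .
\end{equation}
Finally, $\Sigma$ is elliptic if and only if $\bP_\mu\neq\bH$ for every adapted $\mu$ with $P(\mu)\neq G$.

\begin{Lemma}\label{Lemma-Heis}
Let $\mu$ be adapted, $A=K_{0+}\cap U$ and $L=K_+K^M_{0+}A$.
\begin{enumerate}[(a)]
\item We have $\eta\simeq\Ind_L^{K_{0+}}\eta^A$, and $\eta^A\simeq\eta_M$ as representations of $K_{0+}^M$.
\item If $\mu'$ is a real cocharacter of the same torus $S$ as $\mu$, and $A'=K_{0+}\cap U(\mu')$, then $e_Ae_{A'}\neq0$ on $\eta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) By \eqref{eq-theta}, $\theta$ extends to a character $\theta_A$ of $K_+A$ that is trivial on $A$. By non-degeneracy, $K_{0+}$ permutes the $[K_+A:K_+]$ extensions of $\theta$ to $K_+A$ transitively. The stabilizer of $\theta_A$ contains $L$, which has index $[K_+\bar A:K_+]$, where $\bar A=K_{0+}\cap\bar U$. Exchanging $\mu$ and $-\mu$ shows that these two indices agree. So the stabilizer is $L$, and (a) follows from Clifford theory.

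(b) Suppose that $a\in A$ and $a'\in A'$ satisfy $aa'\in K_+$. Write $a=a_1a_2$ with $a_1\in U\cap P(-\mu')$ and $a_2\in U\cap U(\mu')$. By \eqref{eq-Iwahori} for $\mu'$, both $a_1$ and $a_2a'$ lie in $K_+$. Hence $\theta(aa')=1$ by \eqref{eq-theta}. The trace of $e_Ae_{A'}$ on $\eta$ is therefore $\dim\eta/[K_+AA':K_+]$. This is a power of $p$, so it is non-zero in $R$.
\end{proof}

The next lemma replaces the Weil representation. The idea of prescribing an extension on a Sylow pro-$p$ subgroup comes from the $\beta$-extensions of \cite[\S5.2]{BK} and \cite[\S4]{Ste}.

\begin{Lemma}\label{Lemma-good}
Good extensions exist. If $\kappa$ is good and $\mu$ is adapted, then $\kappa_\mu=\eta^{K_{0+}\cap U}$, and $\kappa_\mu$ is a good extension for $\Sigma_M$.
\end{Lemma}
\begin{proof}
We keep the notation of Lemma~\ref{Lemma-Heis}. If $\kappa$ is good, then $\kappa_\mu$ is a non-zero $K^M_{0+}$-stable subspace of $\eta^A$, so it equals $\eta^A$. If $\nu$ is adapted for $\Sigma_M$, then $\mu+\eps\nu$ is adapted for $\Sigma$, and $U(\mu+\eps\nu)=U\cdot(M\cap U(\nu))$ for small $\eps>0$. So $\kappa_\mu$ is good.

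For existence, consider the group of pairs $(k,T)\in K_0\times\mathrm{GL}(\eta)$ with $T\eta(a)T^{-1}=\eta(kak^{-1})$ for all $a\in K_{0+}$. Its quotient $\mathcal E$ by the graph of $\eta$ is a central extension of $\bH$ by $R^\times$. Splittings of $\mathcal E$ over a subgroup of $\bH$ correspond to extensions of $\eta$ to the preimage of that subgroup in $K_0$.

\emph{Step 1: a splitting over $\bU_\mu$.} The group $U_0\ker\theta$ is normal in $LU_0$, with quotient $L/A\ker\theta$. So $\eta^A$ extends to $LU_0$ with $U_0$ acting trivially. Inducing to $K_{0+}U_0$ and using Lemma~\ref{Lemma-Heis}(a), we get an extension $\eta_\mu$ of $\eta$ in which $U_0$ acts trivially on $\eta^A$. By Schur's lemma it is the only such extension. Let $\beta_\mu:\bU_\mu\to\mathcal E$ be the corresponding splitting.

\emph{Step 2: $\beta_\mu=\beta_{\mu'}$ on $\bU_\mu\cap\bU_{\mu'}$.} For small $\eps>0$ we have $H_{x+\eps\mu,0}\subset K_{0+}U_0K_0^M$. So conjugating $\mu$ by this parahoric subgroup changes neither $\bU_\mu$ nor, by uniqueness, $\beta_\mu$. This subgroup is transitive on the apartments containing $x+\eps\mu$, and the same applies to $\mu'$. Choosing an apartment that contains $x+\eps\mu$ and $x+\eps\mu'$, we may thus assume that $\mu$ and $\mu'$ belong to the same torus $S$.

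Every element of $\bU_\mu\cap\bU_{\mu'}$ then lifts to some $u\in H_{x,0}\cap U(\mu)\cap U(\mu')$, and $\eta_\mu(u)=c\,\eta_{\mu'}(u)$ for a scalar $c$. We obtain
$$e_Ae_{A'}=e_A\,\eta_\mu(u)\,e_{A'}=c\,e_A\,\eta_{\mu'}(u)\,e_{A'}=c\,e_Ae_{A'},$$
so $c=1$ by Lemma~\ref{Lemma-Heis}(b).

\emph{Step 3: gluing.} Every Sylow $p$-subgroup of $\bH$ is of the form $\bU_\mu$. So the $\beta_\mu$ define a map $\beta$ from the set of $p$-elements of $\bH$ to $\mathcal E$. By the uniqueness in Step~1, $\beta$ commutes with conjugation. Fix a Sylow $p$-subgroup $\bU$, of index $m$. Its preimage in $\mathcal E$ is $R^\times\times\beta(\bU)$. Let $t:\mathcal E\to R^\times$ be the transfer of the projection of this subgroup to $R^\times$. Then $t(c)=c^m$ for $c\in R^\times$. Moreover, $t(\beta(u))$ is a product of projections of conjugates of powers of $\beta(u)$. These conjugates lie in $\beta(\bU)$, so $t(\beta(u))=1$.

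For large $N$, the formula $d(k,T)=\det(T)^{p^N}$ defines a second character of $\mathcal E$ that is trivial on the image of $\beta$. On $R^\times$ it is $c\mapsto c^{p^N\dim\eta}$. Since $m$ is prime to $p$, some product $t^ad^b$ is the identity on $R^\times$. Its kernel is a splitting of $\mathcal E$ that extends every $\beta_\mu$. The corresponding extension of $\eta$ is good.
\end{proof}

For a representation $V$ of $K_0$, put $\bE(V)=\Hom_{K_{0+}}(\kappa,V)$. This is an exact functor to representations of $\bH$, and $V^\theta\simeq\bE(V)\otimes\kappa$. By Lemma~\ref{Lemma-good},
\begin{equation}\label{eq-tensor}
e_{U_0}\text{ acts on }\bE(V)\otimes\kappa\text{ as }e_{\bU_\mu}\otimes e_{K_{0+}\cap U}.
\end{equation}
We write $\bE_M$ for the functor defined by $\Sigma_M$ and $\kappa_\mu$. The proof of the next lemma follows the wall-crossing method of \cite[Proposition~6.7]{MP} and \cite[Theorem~6.3]{KY}.

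\begin{Lemma}\label{Lemma-Jacquet}
Let $\mu$ be adapted and let $V$ be a representation of $G$. Then the map $(V^\theta)^{U_0}\to V_U$ to the Jacquet module is injective.
\end{Lemma}
\begin{proof}
Let $V_t$ be the analogue of $V^\theta$ for the datum at $x+t\mu$. Put $U_t=K_0(t)\cap U$ and $\bar U_t=K_0(t)\cap\bar U$. We claim that $e_{U_t}:V_t^{\bar U_t}\to V_t^{U_t}$ is injective. By \eqref{eq-tensor} for the datum at $x+t\mu$, this map is a tensor product of maps of the form
$$e_{\bU}:E^{\bar\bU}\to E^{\bU}\qquad\text{and}\qquad e_A:\eta^{\bar A}\to\eta^A,$$
where $\bU,\bar\bU$ are opposite unipotent radicals in a finite reductive group acting on $E$. The first map is bijective for every $E$, by the theorem of Howlett and Lehrer \cite{HL}. By Lemma~\ref{Lemma-Heis}, the second is a non-zero map between irreducible representations of $K_{0+}^M$. This proves the claim.

Choose $0=t_0<t_1<\cdots$ tending to infinity such that $K_+(t)$ is constant on each interval $(t_j,t_{j+1})$. For $t$ in this interval, \eqref{eq-theta} and \eqref{eq-move}, applied to $\pm\mu$, give
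$$V_{t_j}^{U_{t_j}}=V_t=V_{t_{j+1}}^{\bar U_{t_{j+1}}}.$$
The groups $U_t$ increase, so by induction $e_{U_{t_j}}$ is injective on $V_0^{U_0}$ for all $j$. Their union is $U$, and the lemma follows.
\end{proof}

\begin{Lemma}\label{Lemma-embed}
Let $\mu$ be adapted. Let $K'\supset K_0$ be a compact group that normalizes $K_0$ and $(K_+,\theta)$. Let $\xi$ be a representation of an open subgroup $J$ of $K'\cap M$, inflated to $JU_0$. Then there is an embedding
$$\cind_{K'}^G\big((\Ind_{JU_0}^{K'}\xi)^\theta\big)\hookrightarrow\Ind_P^G\cind_J^M\xi .$$
\end{Lemma}
\begin{proof}
The left side consists of the $f\in C_c^\infty(G,\xi)$ with $f(jug)=\xi(j)f(g)$ and $f(kg)=\theta(k)f(g)$ for $j\in J$, $u\in U_0$, $k\in K_+$. Sending $f$ to $g\mapsto\int_Uf(ug)\,du$ is a $G$-map to $\cind_{JU}^G\xi=\Ind_P^G\cind_J^M\xi$.

Now let $G$ act on $V=C_c^\infty(G,\xi)$ by left translation. Integration over $U$ identifies $V_U$ with $C_c^\infty(U\backslash G,\xi)$, and our functions lie in $(V^{\theta^{-1}})^{U_0}$. So injectivity is Lemma~\ref{Lemma-Jacquet} for the datum with characters $\phi_i^{-1}$.
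\end{proof}

Next we determine which parabolic subgroups and which elements of $G$ can interact with $\theta$. Suppose for the moment that $n\geq1$ and $G_2\neq G$. Write $r,s,X,\fn$ for $r_1,s_1,X_1,\fn_1$, and let $C$ be the maximal central torus of $G_2$. Put
$$\fj=(\fg_2)_{x,r}\oplus\fn_{x,s+},\qquad\fj^\bullet=\{Z\in\fg^*\mid Z(\fj)\subset\fp\}=(\fg_2^*)_{x,(-r)+}\oplus\fn^*_{x,-s},$$
and $\mathcal X=X+(\fg_2^*)_{x,(-r)+}$. On the preimage of $\fj$ under the Moy--Prasad map $G_{x,s+}\to\fg_{x,s+}/\fg_{x,r+}$, the $\hat\phi_i$ with $i\geq2$ are trivial. So $\theta$ is given there by $\psi\circ X$. Part (a) of the next lemma is as in \cite[\S8]{Yu}.

\begin{Lemma}\label{Lemma-generic}
\begin{enumerate}[(a)]
\item Every element of $X+\fj^\bullet$ is $G_{x,s}$-conjugate to an element of $\mathcal X$.
\item Let $Z\in\mathcal X$, and let $Q$ be a parabolic subgroup of $G_{\bar F}$ such that $Z$ vanishes on the Lie algebra of its unipotent radical. Then $C\subset Q$.
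\item Suppose moreover that $Q$ is a Borel subgroup, and let $T\subset Q\cap G_2$ be a maximal torus. Then a root $\alpha$ of $(G,T)$ is a root of $G_2$ if and only if $\val Z(H_\alpha)>-r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Suppose that the $\fn^*$-component $Z'$ of $Z\in X+\fj^\bullet$ lies in $\fn^*_{x,t}$, with $t\geq-s$. By \eqref{eq-ad} there is $Y\in\fn_{x,t+r}$ with $\ad^*(Y)X=-Z'$. If $g\in G_{x,t+r}$ lifts $Y$, then $\Ad^*(g)Z\equiv Z-Z'$ modulo $\fg^*_{x,t+}$. Repeat this and pass to the limit.

(b) By \eqref{eq-ad} the form $X([\cdot,\cdot])$ on $\fn$ is non-degenerate. So is $Z([\cdot,\cdot])$, because $Z-X$ has depth greater than $-r$. We now work over $\bar F$. Choose a cocharacter $\nu$ of $C$ with centralizer $G_2$. Let $\fg=\bigoplus_j\fg(j)$ be its grading and $N$ the unipotent group with Lie algebra $\bigoplus_{j>0}\fg(j)$. Then $Z$ kills $\fg(j)$ for $j\neq0$.

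The parabolic subgroups $Q$ and $G_2N$ share a maximal torus. Hence $Q=vQ_1v^{-1}$, where $v\in N$ and $Q_1$ contains a maximal torus $T$ of $G_2$. Let $U_1$ be the unipotent radical of $Q_1$ and $\bar U_1$ its opposite with respect to $T$. As $N=(N\cap\bar U_1)(N\cap Q_1)$, we may take $v\in N\cap\bar U_1$. It suffices to show that $v=1$.

If not, write $v$ as a product of root group elements, and let $d>0$ be the least degree that appears. Then there is a non-zero $Y\in\bar\fu_1(d)$ with
$$\Ad(v)Y'\in Y'+[Y,Y']+\bigoplus_{k>j+d}\fg(k)\qquad\text{for all }j\text{ and all }Y'\in\fg(j).$$
By assumption $Z$ kills $\Ad(v)\fu_1$. Taking $j=0$ shows that $Z$ kills $\fu_1$. Taking $j=-d$ shows that $Y$ is orthogonal to $\fu_1(-d)$ under the perfect pairing $Z([\cdot,\cdot])$ between $\fg(d)$ and $\fg(-d)$. Since $[\fq_1,\fu_1]\subset\fu_1$, the orthogonal complement of $\fu_1(-d)$ contains $\fq_1(d)$. These two spaces have the same dimension, so they are equal. Thus $Y\in\fq_1\cap\bar\fu_1=0$, a contradiction.

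(c) Conjugating $T$ by $Q\cap G_2$ changes $H_\alpha$ by an element of the Lie algebra of the unipotent radical of $Q$, so it does not change $Z(H_\alpha)$. By the Iwasawa decomposition of $G_2$ over a large finite extension $F'$, we may therefore assume that $T$ is $F'$-split and that its apartment contains $x$. Then $H_\alpha\in\fg_2(F')_{x,0}$, so $\val(Z-X)(H_\alpha)>-r$. Finally, $X(H_\alpha)$ is zero if $\alpha$ is a root of $G_2$, by invariance, and has valuation $-r$ otherwise.
\end{proof}

For $n\geq1$, let $\Sigma^\flat$ be the datum for $G_2$ obtained by omitting $G_1$, $r_1$ and $\phi_1$. Then $K^\flat_*\subset K_*$, and $\theta=\phi_1\theta^\flat$ on $K_+^\flat$.

\begin{Lemma}\label{Lemma-parabolic}
Let $P'$ be a parabolic $F$-subgroup of $G$ with unipotent radical $U'$. If $\theta$ is trivial on $K_+\cap U'$, then $P'$ is $K_{0+}$-conjugate to $P(\mu)$ for some adapted $\mu$.
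\end{Lemma}
\begin{proof}
The hypothesis is invariant under $K_{0+}$-conjugation. We first show, by induction on $n$, that a $K_{0+}$-conjugate of $P'$ contains the maximal central torus of $H$. This is clear for $n=0$.

Let $n\geq1$. If $G_2\neq G$, then $X(\fu'\cap\fj)\subset\fp$, because the Moy--Prasad map matches $U'$ with $\fu'$. As $\fu'\cap\fj$ is a direct summand of the lattice $\fj$, some element of $X+\fj^\bullet$ vanishes on $\fu'$. By Lemma~\ref{Lemma-generic}(a) and (b), after conjugation $P'$ contains the maximal central torus of $G_2$. This also holds if $G_2=G$. So $P'\cap G_2$ is a parabolic subgroup of $G_2$ with unipotent radical $U'\cap G_2$. Since $\phi_1$ is trivial on $U'\cap G_2$, the induction hypothesis applies to $\Sigma^\flat$ and $P'\cap G_2$. This completes the induction.

Now $P'\cap H$ is a parabolic subgroup of $H$. By the Iwasawa decomposition, it contains the centralizer in $H$ of a maximal split torus $S$ whose apartment contains $x$. Let $T$ be a maximal $F$-torus of this centralizer and $\mu$ the sum of the coroots of the roots of $T$ in $U'$. Then $P'=P(\mu)$, and $\mu\in X_*(S)$ because $\mu$ is Galois invariant.
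\end{proof}

For inner forms of $\mathrm{GL}_n$, a formula of the following kind appears in \cite{SS}.

\begin{Lemma}\label{Lemma-Mackey}
\begin{enumerate}[(a)]
\item For adapted $\mu$ and a representation $\xi$ of $K_0^M$, we have
$$\bE(\Ind_{K_0\cap P}^{K_0}\xi)\simeq\Ind_{\bP_\mu}^{\bH}\bE_M(\xi).$$
\item Let $P'$ be any parabolic subgroup of $G$ and $\sigma'$ a representation of its Levi quotient. Then $\bE(\Ind_{P'}^G\sigma')$ is a finite direct sum of representations $\Ind_{\bP_\mu}^\bH\bE_{M(\mu)}(\sigma)$, where $\mu$ is adapted and $(P(\mu),\sigma)$ is conjugate to $(P',\sigma')$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The left side is
$$\big(\Ind_{K_0\cap P}^{K_0}(\kappa^\vee\otimes\xi)\big)^{K_{0+}}=\Ind_{\bP_\mu}^\bH\Hom_{K_{0+}\cap P}(\kappa,\xi).$$
By Lemma~\ref{Lemma-good}, the coinvariants of $\kappa$ under $K_{0+}\cap U$ are $\kappa_\mu$, with $U_0$ acting trivially.

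(b) The restriction of $\Ind_{P'}^G\sigma'$ to $K_0$ is a finite direct sum of representations $\Ind_{K_0\cap P}^{K_0}\sigma$, with $(P,\sigma)$ conjugate to $(P',\sigma')$. A $\theta$-isotypic vector $f$ in such a summand satisfies $f(kg)=\theta(k)f(g)$ for $k\in K_+$. If $f\neq0$, then $\theta$ is trivial on the intersection of $K_+$ with the unipotent radical of $P$. Now apply Lemma~\ref{Lemma-parabolic} and (a).
\end{proof}

We say that $g\in G$ \emph{intertwines} $\theta$ if $\theta$ and ${}^g\theta$ agree on $K_+\cap{}^gK_+$. Intertwining in the absence of (GE2) was analyzed by Fintzen and Schwein \cite{FS}, and the passage to simply connected covers below is their idea.

\begin{Lemma}\label{Lemma-intertwine}
Let $\mathcal N$ be the group of elements of $G(F)$ that normalize all the $G_i$. Every element that intertwines $\theta$ lies in $K_{0+}\mathcal NK_{0+}$. The elements of $G_{[x]}$ that intertwine $\theta$ are exactly those of $\wt K$, and they normalize $K_0$.
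\end{Lemma}
\begin{proof}
The second assertion follows from the first, since $\mathcal N\cap G_{[x]}$ normalizes $K_+$ and $K_0$. The first is the case $\Sigma'={}^g\Sigma$ of the following statement, which we prove by induction on $n$.

\emph{Let $\Sigma'$ be a datum for $G$ with the same $r_i$ and with $\dim G_i'=\dim G_i$. If $\theta=\theta'$ on $K_+\cap K'_+$, then there are $k\in K_{0+}$ and $k'\in K'_{0+}$ with ${}^kG_i={}^{k'}G'_i$ for all $i$.}

For $n=0$ there is nothing to prove, so let $n\geq1$. Conjugating $\Sigma$ by $K_{0+}$ does not change $(K_+,\theta)$, and likewise for $\Sigma'$. We first arrange that $G_2=G_2'$, and for this we may assume $G_2\neq G$.

Each $Y\in\fj\cap\fj'$ is the image of a single element of $G_{x,s+}\cap G_{x',s+}$ under the Moy--Prasad maps at both $x$ and $x'$; this is seen root group by root group in an apartment containing the two points. Hence $(X-X')(\fj\cap\fj')\subset\fp$, so there is an element $Z\in(X+\fj^\bullet)\cap(X'+\fj'^\bullet)$. By Lemma~\ref{Lemma-generic}(a) we may conjugate the two data so that $Z\in\mathcal X\cap\mathcal X'$.

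Over $\bar F$, apply Lemma~\ref{Lemma-generic}(b) for $\Sigma'$ to two opposite parabolic subgroups with Levi factor $G_2$. This gives $C'\subset G_2$. So $CC'$ is a torus that fixes $Z$, and its centralizer is $L=G_2\cap G_2'$. On the flag variety of $L$, the form $Z$ defines a section of the vector bundle whose fiber at a Borel subgroup is the dual of the Lie algebra of its unipotent radical. This bundle is filtered by the same line bundles as the tangent bundle. Its top Chern class therefore has degree the order of the Weyl group of $L$, and the section has a zero $B_L$.

Let $Q$ be the product of $B_L$ and the unipotent radical of a parabolic subgroup with Levi factor $L$. Then Lemma~\ref{Lemma-generic}(c) applies to $Q$ and a maximal torus of $B_L$, for both data. So $G_2$ and $G_2'$ have the same roots, and $G_2=G_2'$.

Let $\iota:G_2^{\rm sc}\to G_2$ be the simply connected cover of the derived group. Every smooth character of $G_2^{\rm sc}(F)$ is trivial on all the subgroups $(G_2^{\rm sc})_{z,0+}$. Indeed, the points of an isotropic almost simple factor are generated by unipotent radicals \cite{PR}. The points of an anisotropic factor form a group $\mathrm{SL}_1(D)$, whose commutator subgroup is its maximal pro-$p$ subgroup \cite{Rie}.

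Since (GE1) only involves coroots, $\Sigma^\flat$ and $\Sigma'^\flat$ pull back to data for $G_2^{\rm sc}$, with characters $\theta^\flat\circ\iota$ and $\theta'^\flat\circ\iota$. These agree on their common domain, because $\phi_1\circ\iota$ and $\phi_1'\circ\iota$ are trivial there. Apply the induction hypothesis to them, and map the resulting elements to $K^\flat_{0+}$ and $K'^\flat_{0+}$ by $\iota$. A twisted Levi subgroup of $G_2$ is determined by its preimage under $\iota$, so the statement follows.
\end{proof}

\begin{Lemma}\label{Lemma-cuspidal}
Let $V$ be an irreducible cuspidal representation of $G$ with $V^\theta\neq0$. Then $\Sigma$ is elliptic, $V^\theta$ is irreducible under $\wt K$, and $V\simeq\cind_{\wt K}^GV^\theta$. Moreover, $\bE(V)$ is a direct sum of irreducible cuspidal representations.
\end{Lemma}
\begin{proof}
If $\mu$ is adapted and $P(\mu)\neq G$, then $(V^\theta)^{U_0}=0$ by Lemma~\ref{Lemma-Jacquet}. So $\bE(V)^{\bU_\mu}=0$ by \eqref{eq-tensor}. Hence $\Sigma$ is elliptic and $\bE(V)$ is cuspidal.

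We claim that $e_\theta gV^\theta=0$ for $g\notin\wt K$. Otherwise $g$ intertwines $\theta$, and by Lemma~\ref{Lemma-intertwine} we may assume that $g\in\mathcal N$ and $g\notin G_{[x]}$. Then $gx\in\sB(H,F)$, so $gx=x+\mu$ for an adapted $\mu$ with $P(\mu)\neq G$. By \eqref{eq-move} we have $U_0\subset K_+(1)={}^gK_+$. By \eqref{eq-theta} for ${}^g\Sigma$, the character ${}^g\theta$ is trivial on $U_0$. So $U_0$ fixes $gV^\theta$. Since $U_0$ commutes with $e_\theta$, we get $e_\theta gV^\theta\subset(V^\theta)^{U_0}=0$, as claimed.

Suppose that $\sum_jg_jv_j=0$, with $v_j\in V^\theta$ and distinct cosets $g_j\wt K$. Applying $e_\theta g_j^{-1}$ gives $v_j=0$. So $\cind_{\wt K}^GV^\theta\to V$ is injective, hence bijective, and $V^\theta$ is irreducible. Its restriction to the normal subgroup $K_0$ is therefore semisimple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-main}]
(a) Let $V$ be an irreducible quotient of the finitely generated representation $\pi$. Then $V^\theta$ contains $\wt\rho$, so $\bE(V)$ contains $\rho$. Suppose that $V$ embeds in a proper parabolic induction. Then so does $\rho$, by Lemma~\ref{Lemma-Mackey}(b) and ellipticity, which is impossible. So $V$ is cuspidal, and Lemma~\ref{Lemma-cuspidal} gives $V^\theta=\wt\rho$ and $V\simeq\pi$. The second assertion also follows from Lemma~\ref{Lemma-cuspidal}.

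(b) If $\pi$ occurs in $\Ind_P^G\sigma$, then $\rho$ occurs in $\bE(\Ind_P^G\sigma)$, and Lemma~\ref{Lemma-Mackey}(b) provides $\mu$. Conversely, suppose that $\rho$ occurs in $\Ind_{\bP_\mu}^\bH\tau$. Since $\pi$ is a quotient of $\cind_{K_0}^G(\rho\otimes\kappa)$, it occurs in $\cind_{K_0}^G((\Ind_{\bP_\mu}^\bH\tau)\otimes\kappa)$. By Lemma~\ref{Lemma-Mackey}(a),
$$(\Ind_{\bP_\mu}^\bH\tau)\otimes\kappa\simeq\big(\Ind_{K_0^MU_0}^{K_0}(\tau\otimes\kappa_\mu)\big)^\theta .$$
So Lemma~\ref{Lemma-embed} shows that
\begin{equation}\label{eq-occurs}
\pi\text{ occurs in }\Ind_{P(\mu)}^G\cind_{K_0^M}^M(\tau\otimes\kappa_\mu).
\end{equation}

(c) This follows from (b), since $P(\mu)\neq G$ if and only if $\bP_\mu\neq\bH$.
\end{proof}

\section{Proof of Theorem \ref{Thm-support}}

We use two results of Dat, Helm, Kurinczuk and Moss \cite[\S1]{DHKM}. First, the Hecke algebra over $R$ of a compact open subgroup of $G$ is a finitely generated module over its center, and this center is a finitely generated $R$-algebra. Second, parabolic induction preserves finite generation.

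The next lemma is a variant of the main result of \cite{Dat}; a similar step appears in \cite{CF}. Recall that $\wt K^M$ and $K^M$ are the groups $\wt K$ and $K$ of the datum $\Sigma_M$.

\begin{Lemma}\label{Lemma-fiber}
Let $\mu$ be adapted, and let $\sigma$ be an irreducible cuspidal representation of $M$ with $\sigma^{\theta_M}\neq0$. If an irreducible representation $V$ occurs in $\Ind_P^G\cind_{K^M}^M\sigma^{\theta_M}$, then it occurs in $\Ind_P^G(\sigma\otimes\chi)$ for some unramified character $\chi$.
\end{Lemma}
\begin{proof}
Let $M^1$ be the subgroup generated by the compact subgroups of $M$, and let $\mathcal R=R[M/M^1]$. We have $K^M=\wt K^M\cap M^1$, so by Lemma~\ref{Lemma-cuspidal} the representation $\cind_{K^M}^{M^1}\sigma^{\theta_M}$ embeds in $\sigma|_{M^1}$. Hence $\cind_{K^M}^M\sigma^{\theta_M}$ embeds in $\cind_{M^1}^M(\sigma|_{M^1})=\sigma\otimes\mathcal R$. So $V$ occurs in $\Pi=\Ind_P^G(\sigma\otimes\mathcal R)$. Since $\sigma|_{M^1}$ has finite length, $\Pi$ is finitely generated.

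Choose an open pro-$p$ subgroup $J$ such that $V^J\neq0$ and $\Pi^J$ contains a finite set of generators of $\Pi$. Then $L=\Pi^J$ is finitely generated over the center of the Hecke algebra of $J$. Write $V^J=L_1/L_2$ with Hecke submodules $L_2\subset L_1\subset L$, and let $\mathfrak z$ be the maximal ideal of the center that kills $V^J$. By the Artin--Rees lemma, $\mathfrak z^kL\cap L_1\subset L_2$ for some $k$. So $V^J$ occurs in $L/\mathfrak z^kL$.

This quotient is a finite-dimensional $\mathcal R$-module, so it is killed by an ideal $\mathfrak b\subset\mathcal R$ of finite codimension. Thus $V$ occurs in $\Pi/\mathfrak b\Pi=\Ind_P^G(\sigma\otimes\mathcal R/\mathfrak b)$. Finally, $\mathcal R/\mathfrak b$ has a finite filtration by unramified characters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-support}]
(a) The restriction of $\Ind_P^G(\sigma\otimes\chi)$ to the compact group $K$ does not depend on $\chi$. So the condition is necessary.

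Conversely, let $\lambda$ be a constituent of $\wt\rho|_K$ that occurs in $\Ind_P^G\sigma$. As $K$ is normal in $\wt K$, the representation $\wt\rho|_K$ is semisimple, so $\pi$ is a quotient of $\cind_K^G\lambda$. By the Mackey decomposition, after conjugating $(P,\sigma)$, we may assume that $\lambda$ occurs in $W=(\Ind_{K\cap P}^K\sigma)^\theta$. As in the proof of Lemma~\ref{Lemma-Mackey}(b), we may further assume that $P=P(\mu)$ and $M=M(\mu)$ with $\mu$ adapted. The functions in $W$ take values in $\sigma^{\theta_M}$, which is therefore non-zero.

An element of $K^M$ fixes $x$ and normalizes $U$, $\bar U$ and $(K_+^M,\theta_M)$. So it intertwines $\theta$, by \eqref{eq-Iwahori} and \eqref{eq-theta}. Hence $K^M\subset K$ by Lemma~\ref{Lemma-intertwine}, and
$$W\subset\big(\Ind_{K^MU_0}^K\sigma^{\theta_M}\big)^\theta .$$
By Lemma~\ref{Lemma-embed} with $K'=K$, the representation $\pi$ occurs in $\Ind_P^G\cind_{K^M}^M\sigma^{\theta_M}$. Now apply Lemma~\ref{Lemma-fiber}.

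(b) Let $(M,\sigma)$ be a supercuspidal support of $\pi$. By Lemma~\ref{Lemma-Mackey}(b), after conjugation, $M=M(\mu)$ and $\rho$ occurs in $\Ind_{\bP_\mu}^\bH\bE_M(\sigma)$. By Lemma~\ref{Lemma-cuspidal}, the datum $\Sigma_M$ is elliptic and $\bE_M(\sigma)$ is a direct sum of irreducible cuspidal representations. So $\rho$ occurs in $\Ind_{\bP_\mu}^\bH\tau$ for one of these summands $\tau$, and $\sigma$ contains $\tau\otimes\kappa_\mu$. By Theorem~\ref{Thm-main} for $\Sigma_M$, the representation $\tau$ is supercuspidal.

Conversely, let $(\bM,\tau)$ be a supercuspidal support of $\rho$, with parabolic subgroup $\bP$. Lift a maximal split torus of $\bM$ to a maximal split torus $S$ of $H$ whose apartment contains $x$. Let $\mathfrak a\subset X_*(S)\otimes\mathbb R$ be the subspace killed by the roots of $\bM$. Choose $\mu\in\mathfrak a$ in general position with $\bP_\mu=\bP$. Then $\bM_\mu=\bM$ and $\mathfrak a$ is central in $M=M(\mu)$, so $\Sigma_M$ is elliptic.

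By \eqref{eq-occurs}, $\pi$ occurs in $\Ind_P^G\cind_{K^M}^M\xi$ for some composition factor $\xi$ of $\Ind_{K_0^M}^{K^M}(\tau\otimes\kappa_\mu)$. Since $K_0^M$ is normal in $K^M$, the representation $\xi$ contains $\tau\otimes\kappa_\mu$. Let $\wt\xi$ be an irreducible quotient of $\cind_{K^M}^{\wt K^M}\xi$. By Theorem~\ref{Thm-main} for $\Sigma_M$, the representation $\sigma=\cind_{\wt K^M}^M\wt\xi$ is irreducible and supercuspidal. As $\xi\subset\sigma^{\theta_M}$, Lemma~\ref{Lemma-fiber} gives an unramified $\chi$ such that $(M,\sigma\otimes\chi)$ is a supercuspidal support of $\pi$. It lies over $(\bM,\tau)$.
\end{proof}

\section{Proof of Theorem \ref{Thm-rank-one}}

Here there is no datum, so Lemma~\ref{Lemma-Jacquet} is not available. We replace it by an argument on the tree, which is also the setting of Weissman's induction theorem \cite{Wei}.

In this section we put $K=G_x$. Let $P=MU$ be a maximal proper parabolic subgroup, and let $U_0=K\cap U$. The group $U$ lies in an almost simple factor of rank one. Accordingly $\sB(G,F)=\mathcal T\times\sB'$, compatibly with the action of $G$, where $\mathcal T$ is a tree and $U$ acts trivially on $\sB'$. We call the subsets $\mathcal T\times\{b\}$ \emph{slices}. The slice through $x$ is stable under $K$ and $U$.

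Let $d$ be the direction at $x$ of the ray in this slice towards the end fixed by $U$. Let $I$ be the stabilizer of $d$ in $K$. For $y\neq x$ on the ray and close to $x$, we have $I=G_x\cap G_y$. The group $I_+=G_{y,0+}$ is a normal pro-$p$ subgroup of $I$ that contains $U_0$.

\begin{Lemma}\label{Lemma-tree}
Let $W\subset C^\infty(U_0\backslash K)$ be a $K$-subrepresentation that contains no non-zero function supported in $I$. Then $\cind_K^GW$ embeds in $C_c^\infty(U\backslash G)$.
\end{Lemma}
\begin{proof}
For $f\in W$, let $\tilde f$ be the function supported in $UK$ with $\tilde f(uk)=f(k)$. The $K$-map $f\mapsto\tilde f$ induces a $G$-map $\cind_K^GW\to C_c^\infty(U\backslash G)$. Suppose that it is not injective. Then there is a relation
\begin{equation}\label{eq-relation}
\sum_{j=1}^m\tilde f_j(gg_j)=0\qquad\text{for all }g\in G,
\end{equation}
with $m\geq1$, non-zero $f_j\in W$ and distinct points $x_j=g_jx$. Number the points so that $x_1$ is an extreme point of the convex hull of those $x_j$ that lie in its slice. After translating, we may assume $g_1=1$. Then all other $x_j$ in the slice of $x=x_1$ lie in a single direction $d'$ from $x$.

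Let $k\in K$ satisfy $f_1(k)\neq0$. By \eqref{eq-relation} there is $j\neq1$ with $kg_j\in UK$. Then $kx_j=ux\neq x$ for some $u\in U$. In particular, $x_j$ lies in the slice of $x$. The element $u$ fixes a point $z$ of the ray, so $x$ and $ux$ are equidistant from $z$. If the geodesic from $x$ to $ux$ did not start in the direction $d$, then $ux$ would be farther from $z$ than $x$ is. Hence $kd'=d$.

So $f_1$ is supported in a single coset $Ik$. A translate of $f_1$ is then supported in $I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-rank-one}]
Suppose that $\pi$ occurs in a proper parabolic induction. By the Mackey decomposition, $\lambda$ occurs in $\Ind_{K\cap P}^K\sigma$ for some proper $P=MU$ and some representation $\sigma$ of $M$. This embeds in a direct sum of copies of $\Ind_{K\cap U}^K1$, so \eqref{eq-sc} fails.

Conversely, suppose that $\lambda$ occurs in $C^\infty(U_0\backslash K)$ for some proper $P=MU$. Enlarging $P$ shrinks $U$, so we may assume that $P$ is maximal. The restriction $\pi|_U$ has $\cind_{U_0}^U\Lambda$ as a direct summand, and $\pi_U=0$. Hence $\lambda^{U_0}=0$.

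Since $C^\infty(U_0\backslash K)=\Ind_I^KC^\infty(U_0\backslash I)$, there is an irreducible subquotient $\nu$ of $C^\infty(U_0\backslash I)$ such that $\lambda$ occurs in $\Ind_I^K\nu$. As a representation of $I_+$, the space $C^\infty(U_0\backslash I)$ is semisimple, and each of its irreducible constituents has a non-zero vector fixed by some $I$-conjugate of $U_0$. Therefore $\nu^{U_0}\neq0$. This has two consequences. First, $\nu$ embeds in $C^\infty(U_0\backslash I)$, so we may view $\Ind_I^K\nu$ as a subspace of $C^\infty(U_0\backslash K)$. Second, $\Ind_I^K\nu$ is generated by its $U_0$-fixed vectors, so $\lambda$ is not a quotient of it.

Thus $\lambda$ is a quotient of a \emph{proper} subrepresentation $W$ of $\Ind_I^K\nu$. The functions in $\Ind_I^K\nu$ supported in $I$ form an irreducible representation of $I$ that generates $\Ind_I^K\nu$. Hence $W$ contains no non-zero such function. By Lemma~\ref{Lemma-tree}, $\cind_K^GW$ embeds in $C_c^\infty(U\backslash G)=\Ind_P^GC_c^\infty(M)$. It also surjects onto $\cind_K^G\lambda$, and hence onto $\pi$. So $\pi$ is not supercuspidal.
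\end{proof}

\begin{thebibliography}{DHKM24}

\bibitem[BK93]{BK} C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $\mathrm{GL}(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, Princeton University Press, 1993.

\bibitem[CF26]{CF} S. Cotner and T. Feng, \emph{Local Langlands functoriality for Yu's supercuspidals II: Fargues--Scholze's parametrization}, arXiv:2609.16387.

\bibitem[Dat18]{Dat} J.-F. Dat, \emph{Simple subquotients of big parabolically induced representations of $p$-adic groups}, J. Algebra 510 (2018).

\bibitem[DF26]{DF} J.-F. Dat and J. Fintzen, \emph{Parametrization and reduction to depth zero of $\overline{\mathbb Z}[\frac1p]$-blocks of tame $p$-adic groups}, arXiv:2602.12333.

\bibitem[DHKM24]{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. 37 (2024); arXiv:2203.04929.

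\bibitem[Dud18]{Dudas} O. Dudas, \emph{Non-uniqueness of supercuspidal support for finite reductive groups}, J. Algebra 510 (2018).

\bibitem[Fin22a]{Fin-mod} J. Fintzen, \emph{Tame cuspidal representations in non-defining characteristics}, Michigan Math. J. 72 (2022); arXiv:1905.06374.

\bibitem[Fin22b]{Fin} J. Fintzen, \emph{Supercuspidal representations in non-defining characteristics}, arXiv:2202.08859.

\bibitem[FS25]{FS} J. Fintzen and D. Schwein, \emph{Construction of tame supercuspidal representations in arbitrary residue characteristic}, arXiv:2501.18553.

\bibitem[HV22]{HV} G. Henniart and M.-F. Vign\'eras, \emph{Representations of a reductive $p$-adic group in characteristic distinct from $p$}, Tunis. J. Math. 4 (2022); arXiv:2010.06462.

\bibitem[HL94]{HL} R.~B. Howlett and G.~I. Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra 165 (1994).

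\bibitem[KY17]{KY} J.-L. Kim and J.-K. Yu, \emph{Construction of tame types}, in: Representation theory, number theory, and invariant theory, Progr. Math. 323, Birkh\"auser, 2017, 337--357.

\bibitem[MP96]{MP} A. Moy and G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996), 98--121.

\bibitem[PR85]{PR} G. Prasad and M.~S. Raghunathan, \emph{On the Kneser--Tits problem}, Comment. Math. Helv. 60 (1985).

\bibitem[Rie70]{Rie} C. Riehm, \emph{The norm 1 group of a $\mathfrak p$-adic division algebra}, Amer. J. Math. 92 (1970).

\bibitem[SS16]{SS} V. S\'echerre and S. Stevens, \emph{Block decomposition of the category of $\ell$-modular smooth representations of $\mathrm{GL}_n(F)$ and its inner forms}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem[Ste08]{Ste} S. Stevens, \emph{The supercuspidal representations of $p$-adic classical groups}, Invent. Math. 172 (2008).

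\bibitem[Tak26]{Tak} Y. Takaya, \emph{Characteristic-free approaches around Yu's construction}, arXiv:2605.03638.

\bibitem[Wei19]{Wei} M.~H. Weissman, \emph{An induction theorem for groups acting on trees}, Represent. Theory 23 (2019).

\bibitem[Yu01]{Yu} J.-K. Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. 14 (2001), 579--622.

\end{thebibliography}

\end{document}
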